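\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\clOmm}{\overline{\Omega}^{M}}

\begin{document}

\title{A short proof that locally accessible planar domains\\
are finitely connected at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give an elementary proof of the Bj\"orn--Bj\"orn--Shanmugalingam
characterization of bounded planar domains with compact Mazurkiewicz
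completion, with no restriction on the complementary components.
Planarity is used only through the fact that two curves in a disc must meet
if their endpoints alternate on its boundary.
}

\section{Introduction}

This paper is concerned with the \emph{Mazurkiewicz distance}
\[
   d_M(x,y)=\inf\{\diam E : E\subset\Om \text{ is connected and } x,y\in E\}
\]
on a bounded domain $\Om$, and with the completion $\clOmm$ of $(\Om,d_M)$.
Compactness of $\clOmm$ is the hypothesis under which
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBSdir} treat the Dirichlet problem
with data on $\clOmm\setminus\Om$. In~\cite{BBS} they describe it by
conditions at the boundary points of $\Om$, and our aim is to simplify the
proof of that description. The conditions are defined in
Section~\ref{sect-def}.

The first result, \cite[Theorem~1.1]{BBS}, has nothing to do with the plane.
It is attributed there to Karmazin~\cite{Karmazin}.

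\begin{thm}\label{thm-cpt}
A bounded domain $\Om$ in a proper locally connected metric space is finitely
connected at the boundary exactly when $\clOmm$ is compact.
\end{thm}

The main result is the following characterization.

\begin{thm}\label{thm-main}
For an arbitrary bounded domain $\Om\subset\R^2$, these five conditions are
equivalent\/\textup{:}
\begin{enumerate}
\item\label{it-acc}
all points of $\bdy\Om$ are locally accessible from $\Om$\textup{;}
\item\label{it-lc}
$\Om\cup\{x_0\}$ is locally connected at $x_0$ whenever
$x_0\in\bdy\Om$\textup{;}
\item\label{it-H}
$x_0\notin\overline{H(r,x_0)}$ whenever $x_0\in\bdy\Om$ and $r>0$\textup{;}
\item\label{it-fin}
$\Om$ is finitely connected at the boundary\/\textup{;}
\item\label{it-cpt}
the completion $\clOmm$ is compact.
\end{enumerate}
\end{thm}

The difficulty lies in \ref{it-acc} $\Rightarrow$ \ref{it-fin}, which is false
in $\R^3$ by \cite[Example~4.11]{BBS}. For simply connected domains it goes back
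to Newman~\cite{Newman}; see also Whyburn~\cite[p.~112]{Whyburn42}. In
\cite[Theorems~1.2, 4.4 and~5.7]{BBS} it is obtained for countably connected
domains and for certain uncountably connected ones. That proof starts from
Newman's theorem and then restores the remaining complementary components, using
Janiszewski's theorem, a separation theorem for upper semicontinuous collections,
and dimension theory.

The extension to all planar domains is due to Luo--Yao~\cite[Theorem~4]{LY}.
Their list of conditions is longer, and includes that $\Om$ has property~S and
that $\bdy\Om$ is a Peano compactum. Their proof involves linearly ordered
sequences of arcs, the Jordan domains and separating continua between consecutive
arcs, and the description of Peano compacta by Loridant--Luo--Yang~\cite{LLY}.
Thus the statements above are known, and what we offer is the proof.
We do not treat the further conditions on the topology of $\bdy\Om$ which are
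considered in \cite{BBS} and~\cite{LY}.

Our argument for \ref{it-acc} $\Rightarrow$ \ref{it-fin} runs as follows.
If \ref{it-fin} fails, then for some disc $B$ there is a sequence of components
of $\Om\cap B$ which approaches two different boundary points. By \ref{it-acc},
both points can be reached from almost all of these components. Take four of them
in cyclic order, and join the first to the third through one of the points and
the second to the fourth through the other. The two resulting curves are disjoint,
although they have to cross.

The components of $\R^2\setminus\Om$ and of $\bdy\Om$ never appear, and neither
the simply connected case nor the Jordan curve theorem is needed. The whole proof
of Theorem~\ref{thm-main} uses only basic facts about metric spaces and the
homotopy invariance of the winding number.

Obstructions of this kind have a long history.
Whyburn~\cite[Theorem~A]{Whyburn28} showed that, outside three disjoint connected
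planar sets, at most two points are accessible from all of them.
Lu\v{c}i\'c--Pasqualetto--Rajala~\cite[proof of Lemma~2.5]{LPR} used the
nonplanarity of $K_{3,3}$ to count components of $\Om\cap B$ when $\bdy\Om$ has
finite length. Our first step, which produces infinitely many disjoint curves
across an annulus, is classical and also occurs in~\cite{LY}. The simplification
comes from applying local accessibility to this sequence of curves at two of its
limit points simultaneously.

Section~\ref{sect-def} contains the definitions. Theorem~\ref{thm-cpt} is proved
in Section~\ref{sect-dM}, and the other implications valid in metric spaces in
Section~\ref{sect-acc}. The arguments in these sections are standard, and are
included so that no result has to be imported from~\cite{BBS}.
Section~\ref{sect-plane} gives the planar argument, which can be read directly
after Section~\ref{sect-def}.

\section{Connectedness at a boundary point}\label{sect-def}

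\emph{In Sections~\ref{sect-def}--\ref{sect-acc}, $X$ is a locally connected
metric space which is proper \textup{(}its closed balls are compact\/\textup{)},
and $\Om$ is a bounded domain \textup{(}nonempty, open and
connected\/\textup{)} in $X$.}

\medskip

Balls $B(x,r)$ and neighbourhoods are open, and a curve is a continuous map
defined on a compact interval. By local connectedness, the components of open
subsets of $X$ are open. We use the terminology of~\cite{BBS}.

\begin{deff}\label{def-all}
Let $x_0\in\bdy\Om$.

The domain $\Om$ is \emph{finitely connected at $x_0$} if each ball $B(x_0,r)$
contains a neighbourhood $G$ of $x_0$ for which the number of components of
$G\cap\Om$ is finite. It is \emph{finitely connected at the boundary} if this
holds for all $x_0\in\bdy\Om$.

The space $\Om\cup\{x_0\}$ is \emph{locally connected at $x_0$} if each ball
$B(x_0,r)$ contains a connected neighbourhood of $x_0$ relative to that space.

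The point $x_0$ is \emph{locally accessible} from $\Om$ if to each $r>0$ there
corresponds $\delta>0$ such that all points of $\Om\cap B(x_0,\delta)$ are
initial points of curves $\gamma:[0,1]\to X$ with $\gamma(1)=x_0$ and
$\gamma([0,1))\subset\Om\cap B(x_0,r)$.

Finally, $H(r,x_0)$ is the union of those components $U$ of $\Om\cap B(x_0,r)$
for which $x_0\notin\overline{U}$.
\end{deff}

The next lemma is a variant of \cite[Proposition~2.5]{BBS}.

\begin{lem}\label{lem-fin}
The domain $\Om$ is finitely connected at $x_0\in\bdy\Om$ if and only if, for
each $r>0$, some ball $B(x_0,\delta)$ meets only finitely many components of
$\Om\cap B(x_0,r)$.
\end{lem}

\begin{proof}
If $G$ is as in Definition~\ref{def-all}, then each component of $G\cap\Om$ lies
in a single component of $\Om\cap B(x_0,r)$, so any ball $B(x_0,\delta)\subset G$
will do. Conversely, if $\delta\le r$ and $U_1,\ldots,U_n$ are the components
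meeting $B(x_0,\delta)$, put $G=B(x_0,\delta)\cup U_1\cup\ldots\cup U_n$. Then
$G\cap\Om=U_1\cup\ldots\cup U_n$.
\end{proof}

\section{The Mazurkiewicz completion}\label{sect-dM}

A metric space has compact completion if and only if it is totally bounded.
For $(\Om,d_M)$ this amounts to Sierpi\'nski's property~S, i.e.\ to $\Om$ being
a finite union of arbitrarily small connected sets. This property is also related
to finite connectedness in~\cite{LY}.

\begin{proof}[Proof of Theorem~\ref{thm-cpt}]
Suppose that $\Om$ is finitely connected at the boundary, and let $r>0$. Every
$x\in\overline{\Om}$ has a neighbourhood $G\subset B(x,r)$ such that $G\cap\Om$
has finitely many components; for $x\in\Om$ this follows from local
connectedness. Finitely many such $G$ cover the compact set $\overline{\Om}$.
Hence $\Om$ is a finite union of connected sets of diameter at most $2r$. Their
$d_M$-diameters are also at most $2r$, so $(\Om,d_M)$ is totally bounded.

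Suppose instead that $(\Om,d_M)$ is totally bounded, and let $x_0\in\bdy\Om$ and
$r>0$. If $x,y\in B(x_0,r/2)$ lie in different components of $\Om\cap B(x_0,r)$,
then every connected subset of $\Om$ containing them leaves $B(x_0,r)$, whence
$d_M(x,y)\ge r/2$. Thus only finitely many of these components meet $B(x_0,r/2)$,
and Lemma~\ref{lem-fin} applies.
\end{proof}

\section{Local accessibility in metric spaces}\label{sect-acc}

The following implications are contained in \cite[Theorem~4.12]{BBS}. The link
between accessibility and local connectedness of $\Om\cup\{x_0\}$ is due to
Whyburn, see \cite[p.~111]{Whyburn42}.

\begin{prop}\label{prop-gen}
If $X$ is locally pathconnected, then the conditions in Theorem~\ref{thm-main}
satisfy
\[
  \text{\ref{it-fin}}\ \Longrightarrow\ \text{\ref{it-H}}
  \ \Longrightarrow\ \text{\ref{it-acc}}
  \quad\text{and}\quad
  \text{\ref{it-lc}}\ \Longleftrightarrow\ \text{\ref{it-H}}.
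\]
\end{prop}

\begin{proof}
Fix $x_0\in\bdy\Om$ and $r>0$, and write $H=H(r,x_0)$.

\ref{it-fin} $\Rightarrow$ \ref{it-H}
By Lemma~\ref{lem-fin}, some ball around $x_0$ meets only finitely many of the
components making up $H$, and each of them has positive distance to $x_0$.

\ref{it-H} $\Rightarrow$ \ref{it-acc}
Let $V_j$ be the union of those components of $\Om\cap B(x_0,r/j)$ whose closures
contain $x_0$, $j=1,2,\ldots$\,. By \ref{it-H}, $V_j$ contains all points of $\Om$
sufficiently close to $x_0$. It is therefore enough to find the required curve
from an arbitrary point $x_1\in V_1$. Given $x_j\in V_j$, its component in $V_j$
comes arbitrarily close to $x_0$, and so contains some $x_{j+1}\in V_{j+1}$. As
this component is pathconnected, a curve in $\Om\cap B(x_0,r/j)$ joins $x_j$ to
$x_{j+1}$. Parameterize it by $[1-1/j,1-1/(j+1)]$. Together these curves form a
continuous map $\gamma:[0,1)\to\Om\cap B(x_0,r)$ with $\gamma(0)=x_1$ and
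$\gamma(t)\to x_0$ as $t\to1$.

\ref{it-lc} $\Leftrightarrow$ \ref{it-H}
Let $Y=(\Om\cap B(x_0,r))\cup\{x_0\}$. Each component of $H$ is both open and
closed in $Y$. Hence a connected relative neighbourhood of $x_0$ in $Y$ misses $H$,
and its existence gives $x_0\notin\overline{H}$. Conversely, if
$x_0\notin\overline{H}$, then $Y\setminus H$ is a relative neighbourhood of $x_0$.
It is connected, being the union of the connected sets $U\cup\{x_0\}$, where $U$
runs through the components of $\Om\cap B(x_0,r)$ with $x_0\in\overline{U}$.
\end{proof}

\section{Arbitrary planar domains}\label{sect-plane}

We now identify $\R^2$ with $\C$ and let $D=\{z:|z|\le1\}$. The following
crossing lemma is well known. Its proof is that of Maehara~\cite{Maehara}, with
the winding number in place of Brouwer's fixed point theorem. The curves need not
be simple.

\begin{lem}\label{lem-cross}
Let $z_1,z_2,z_3,z_4$ be distinct points in cyclic order on $\bdy D$. Then every
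curve $\alpha$ in $D$ joining $z_1$ to $z_3$ meets every curve $\beta$ in $D$
joining $z_2$ to $z_4$.
\end{lem}

\begin{proof}
After applying a homeomorphism of $\bdy D$, extended radially to $D$, we may
assume that $\alpha,\beta:[-1,1]\to D$ satisfy $\alpha(\pm1)=\pm1$ and
$\beta(\pm1)=\mp i$. For $z=s+it$ in the square $Q=[-1,1]^2$, put
$F(z)=\alpha(s)-\beta(t)$. Then
\[
   s\re F(z)\ge0 \text{ if } |s|=1
   \quad\text{and}\quad
   t\im F(z)\ge0 \text{ if } |t|=1.
\]
Hence $(1-\lambda)F(z)+\lambda z\ne0$ for $z\in\bdy Q$ and $0<\lambda\le1$. If $F$
had no zero, this homotopy would show that $F|_{\bdy Q}$ winds once around $0$,
while $F(\lambda z)$, $0\le\lambda\le1$, would contract the same loop in
$\C\setminus\{0\}$. So $F$ has a zero.
\end{proof}

\begin{thm}\label{thm-plane}
Let $\Om\subset\R^2$ be a domain all of whose boundary points are locally
accessible. Then $\Om$ is finitely connected at the boundary.
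\end{thm}

\begin{proof}
Suppose that the condition in Lemma~\ref{lem-fin} fails for some $x_0\in\bdy\Om$
and $r>0$. Translating and scaling, we may assume that $x_0=0$ and $r=2$. We can
then choose distinct components $U_1,U_2,\ldots$ of $\Om\cap B(0,2)$ and points
$x_j\in U_j$ with $|x_j|<2^{-j}$.

A curve in $\Om$ from $x_j$ to $x_{j+1}$ has to leave $B(0,2)$. Stopping it at its
first point $z_j$ on $\bdy D$ gives a curve $\gamma_j$ in $U_j\cap D$ from $x_j$
to $z_j$. Let $y_j$ be the first point on $\gamma_j$ with $|y_j|=\tfrac12$.
Passing to a subsequence, we may assume that $y_j\to y_0$, where
$|y_0|=\tfrac12$. If $y_0$ were in $\Om$, then its component in $\Om\cap B(0,2)$
would contain $y_j$ for all large $j$, which is impossible. Thus $x_0$ and $y_0$
are two distinct points of $\bdy\Om$.

Apply local accessibility at both points, with radius $\tfrac12$. For all large
$j$ we get curves from $x_j$ to $x_0$ and from $y_j$ to $y_0$ which, apart from
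their terminal points, lie in $\Om\cap D$, and hence by connectedness in $U_j$.
Together with $\gamma_j$, they join $z_j$ to $x_0$ within
$D\cap(U_j\cup\{x_0\})$, and $z_j$ to $y_0$ within $D\cap(U_j\cup\{y_0\})$.

Take four such indices and rename them so that the distinct points
$z_1,z_2,z_3,z_4$ are in cyclic order. Then there are curves in $D$
\begin{align*}
  &\text{from $z_1$ to $z_3$ within } U_1\cup\{x_0\}\cup U_3,\\
  &\text{from $z_2$ to $z_4$ within } U_2\cup\{y_0\}\cup U_4.
\end{align*}
These two sets are disjoint, which contradicts Lemma~\ref{lem-cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-plane} gives \ref{it-acc} $\Rightarrow$ \ref{it-fin}, so
\ref{it-acc}--\ref{it-fin} are equivalent by Proposition~\ref{prop-gen}.
Theorem~\ref{thm-cpt} gives \ref{it-fin} $\Leftrightarrow$ \ref{it-cpt}.
\end{proof}

Local accessibility of a single point does not imply finite connectedness at that
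point, see \cite[Example~4.13]{BBS}. Since our proof uses accessibility at only
two points, it nevertheless yields a pointwise result.

\begin{prop}\label{prop-pt}
If a domain $\Om\subset\R^2$ is not finitely connected at $x_0\in\bdy\Om$, then
$x_0$ lies in a nondegenerate continuum $K\subset\bdy\Om$ of which at most one
point is locally accessible from $\Om$.
\end{prop}

\begin{proof}
Normalize and construct $\gamma_j$ as in the proof of Theorem~\ref{thm-plane}, and
let $K_j$ be the part of $\gamma_j$ from $x_j$ to $y_j$. We use the standard fact
that a sequence of continua in a compact metric space has a subsequence converging
to a continuum in the Hausdorff metric. After passing to such a subsequence, the
limit $K$ of $K_j$ contains $x_0=0$ and a point of modulus $\tfrac12$. Each
$p\in K$ satisfies $|p|\le\tfrac12$ and is the limit of a sequence of points
$p_j$ on $\gamma_j$. Hence $p\in\bdy\Om$, for the same reason as $y_0$. If two
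distinct points of $K$ were locally accessible, they could replace $x_0$ and $y_0$
in the last two paragraphs of that proof, giving the same contradiction.
\end{proof}

\end{document}
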